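\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{situation}[thm]{Situation}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Zhat}{\widehat{\mathsf{Z}}}
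\newcommand{\Xhat}{\widehat{X}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Tvir}{\mathrm{T}^{\vir}}
\newcommand{\relhom}{R\mathcal{H}om_{\pi}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\pp}{pp}

\begin{document}

\title[A blowup formula for virtual elliptic genera]{A Blowup Formula for Virtual Elliptic Genera of Moduli of Sheaves on Projective Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit blowup formula for the virtual elliptic genera of moduli spaces of stable sheaves of coprime rank and degree on any smooth projective surface. The blowup factor is built from determinants of theta functions, evaluated on the fibre of the universal sheaf at a point. At each order in the elliptic nome it is a finite expression in theta functions and quasi-Jacobi forms. Its constant term gives the formula of Kuhn--Leigh--Tanaka for virtual $\chi_y$-genera. The formula also allows descendent insertions, including those along the exceptional curve.
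\end{abstract}

\maketitle

\section{Introduction}

Vafa and Witten \cite{VW} predicted that blowing up a point of a surface multiplies the generating series of Euler characteristics of its instanton moduli spaces by a theta function divided by a power of the eta function. For topological invariants, formulas of this kind can be found in \cite{LQ}, \cite{Go} and \cite{NY}. For virtual invariants, Kuhn--Leigh--Tanaka \cite{KLT} proved such a formula for the $\chi_y$-genus, on every projective surface and in every rank. Since then, Jiang--Li--Zhao \cite{JLZ} have explained the classical factor by an action of affine $\mathfrak{gl}_r$, and Arbesfeld--Kool--Laarakker \cite{AKL} have proved blowup relations for the vertical part of the refined Vafa--Witten invariants.

The next refinement of the $\chi_y$-genus is the elliptic genus. For Hilbert schemes of points it is given by the product formula of \cite{DMVV}, proved in \cite{BL}. In rank two, G\"ottsche--Kool \cite{GK} conjectured a formula for surfaces with $b_1=0$ and $p_g>0$. For arbitrary surfaces and ranks, the structure theorems of \cite{KT} and \cite{KLT} show that some universal blowup formula exists. They produce its coefficients one at a time by a recursive algorithm.

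In this article we find the formula, summed to all orders in the second Chern class. We work in the projective setting of \cite{KLT}.

\begin{situation}\label{sit}
Let $X$ be a smooth connected complex projective surface with polarisation $H$. Let $\sigma:\Xhat\to X$ be the blowup at a point $o$, with exceptional curve $C$. Fix $r>0$ and a line bundle $L_X$ with $\gcd(r,L_X\cdot H)=1$. For $k,d\in\ZZ$ we consider two moduli spaces of torsion-free sheaves of rank $r$, with $c_2$ chosen so that the virtual dimension is $d$:
\begin{enumerate}
\item $M_d$, the space of $H$-stable sheaves on $X$ with determinant $L_X$;
\item $\Mhat_{k,d}$, the space of $\sigma^*H$-slope stable sheaves on $\Xhat$ with determinant $\sigma^*L_X(-kC)$.
\end{enumerate}
These are projective schemes with universal sheaves $\cF$ and $\cE$, and they carry the trace-free perfect obstruction theories \cite{Mo}. Using the stacks of oriented sheaves of \cite{KLT} would divide all integrals by $r$.
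\end{situation}

\begin{notation}\label{not:series}
Put $\theta(z)=\prod_{n\geq0}(1-p^nz)(1-p^{n+1}/z)$ and $f(z)=\theta(yz)/\theta(z)$. Let $\Theta$ be the multiplicative class whose value on a line bundle with first Chern class $h$ is $hf(e^{-h})$. Then $\int\Theta(\Tvir)$ is $y^{d/2}$ times the virtual elliptic genus of \cite{FG}. At $p=0$ it is $\chi^{\vir}_{-y}$. We set
\[
\Z[\alpha]=\sum_d q^d\int_{[M_d]^{\vir}}\Theta(\Tvir)\,\alpha,
\qquad
\Zhat_k[\alpha]=\sum_d q^d\int_{[\Mhat_{k,d}]^{\vir}}\Theta(\Tvir)\,\alpha .
\]
We twist each universal sheaf by a $\QQ$-line bundle on the moduli space so that its derived fibre at a point of the surface has $c_1=0$. An \emph{insertion} is a polynomial in the classes $\ch_i(\cF)/\delta$, where $\delta\in H_{\leq3}(X,\QQ)=H_*(X\setminus o,\QQ)$. Replacing $\cF$ by $\cE$, it also defines a class on $\Mhat_{k,d}$.
\end{notation}

\begin{notation}\label{not:factor}
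Put $Q=(q^2y)^r$, $\vartheta(x)=\sum_{k\in\ZZ}Q^{\binom k2}x^k$ and $(p)_\infty=\prod_{n>0}(1-p^n)$. Let $\cF_o$ be the derived fibre of $\cF$ at $o$, and let $\psi_n=\sum_i n^i\ch_i(\cF_o)$. Define
\[
\sA(z)=\exp\sum_{n\neq0}\frac{1-y^n}{n(1-p^n)}\,\psi_nz^n,
\qquad
\sB(z)=\prod_{n>0}\Big(1-Q^n\frac{\sA(y^nz)}{\sA(z)}\Big)^{-1}.
\]
Both are power series in $z$ and $p/z$. For a partition $\lambda$ and $i\in\ZZ$, put $\epsilon_i=1$ if $i\in\{1-\lambda_1,2-\lambda_2,\dots\}$ and $\epsilon_i=0$ otherwise. Finally, put
\begin{equation}\label{eq:Delta}
\Delta_\lambda=\lim_{N\to\infty}
\frac{\det\Big([z^{j-i}]\,\vartheta\big(wy^{r\epsilon_i-i}\sA(z)\big)\Big)_{-N\leq i,j\leq N+r}}
{\det\Big([z^{j-i}]\,\vartheta\big(wy^{-i}\sA(z)\big)\Big)_{-N\leq i,j\leq N}} .
\end{equation}
Modulo $p^s$ the quotient is constant for $N\geq|\lambda|+2s$, by Proposition \ref{prop:relative}.
\end{notation}

\begin{thm}[Main Theorem]\label{thm:main}
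In Situation \ref{sit}, for every insertion $\alpha$, the identity
\[
\sum_{k\in\ZZ}w^k\,y^{\binom k2}q^{k(k-r)}\,\Zhat_k[\alpha]=\Z[\alpha\cdot\Y]
\]
holds in $\QQ(y,w)[[p]]((q))$, where
\[
\Y=(p)_\infty\,\exp\big(r\,[z^0]\log\sB(z)\big)\sum_\lambda p^{|\lambda|}\Delta_\lambda .
\]
\end{thm}

\begin{rem}
At $p=0$ the matrices are triangular, so $\Y=(Q)_\infty^{-r}\prod_{j=0}^{r-1}\vartheta(wy^j)$. The coefficient of $w^k$ then reads
\[
\Zhat_k[\alpha]=\frac{\Z[\alpha]}{(Q)_\infty^{r}}\sum_{k_1+\dots+k_r=k}(q^2y)^{\sum_{i<j}(k_i-k_j)^2/2}\,y^{\sum_{i<j}(k_i-k_j)/2}.
\]
For $\alpha=1$ this is the main theorem of \cite{KLT} for projective surfaces, which our proof does not use. Beyond $p=0$ the classes $\psi_n$ cannot be avoided. Example \ref{ex:nonscalar} shows that in rank two no universal scalar factor exists, even modulo $p^2$.
\end{rem}

The higher coefficients also have a modular structure. To describe it, put $a_n=(1-y^n)\psi_n$ and
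\[
E_i(x)=(x\partial_x)^i\log\big(x^{-1/2}\vartheta(x)\big),\qquad
J_i(x)=B_i-i\sum_{n,l>0}l^{i-1}\big(x^n+(-1)^ix^{-n}\big)Q^{nl},
\]
for $i\geq1$ and $i\geq2$ respectively, where $B_i$ is the Bernoulli number. These are standard quasi-Jacobi forms of weight $i$ in the nome $Q$ (compare \cite{Ob}).

\begin{cor}\label{cor:modular}
The coefficient of $p^s$ in $\Y$ is a polynomial in the $a_n$ with $0<|n|\leq s$. The coefficient of a product of $\mu$ of these classes is a finite $\QQ$-linear combination of terms $P\,(Q)_\infty^{-r}\prod_j\vartheta(wy^j)^{m_j}$. Here the $m_j$ are integers with sum $r$, and $P$ is a monomial of weight $\mu$ in the $E_i(wy^j)$ and $J_i(y^j)$. In particular,
\[
\Y\equiv\frac{\prod_{j=0}^{r-1}\vartheta(wy^j)}{(Q)_\infty^r}
\left(1+p\left(\frac{\vartheta(wy^r)\vartheta(w/y)}{\vartheta(w)\vartheta(wy^{r-1})}-1+a_1a_{-1}P_2\right)\right)\pmod{p^2},
\]
where, with $x_j=wy^j$ for $0\leq j<r$ and $x_r=x_0$,
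\[
P_2=\frac r2\big(J_2(y)-J_2(1)\big)+\sum_{j=0}^{r-1}\Big(E_2(x_j)+\tfrac12\big(E_1(x_j)-E_1(x_{j+1})\big)^2\Big).
\]
\end{cor}

We will prove a stronger statement, which allows descendents of $C$. Take formal variables $u_n$ for finitely many $n\neq0$. Put $t_n=p^{|n|}u_n$ for these $n$, and $t_n=0$ otherwise. Define
\begin{gather*}
\Gamma_C=\exp\Big(\sum_n t_n(1-y^{-n})\sum_{i\geq0}(-n)^i\ch_{i+1}(\cE)/[C]\Big),\\
\gamma_0(z)=\exp\sum_{n<0}(1-p^{-n})t_nz^n,\qquad
\gamma_1(z)=\exp\sum_{n>0}(p^{-n}-1)t_nz^n,\\
\ell(\eta)=r\,[z^0]\eta+\sum_n n(p^{-n}-1)t_n\,[z^{-n}]\eta,\qquad
\mathsf c=(p)_\infty\exp\sum_{n>0}n(1-p^n)t_nt_{-n}.
\end{gather*}

\begin{thm}\label{thm:general}
Define $\Delta^t_\lambda$ by \eqref{eq:Delta}, with $\gamma_{\epsilon_i}(z)\,\vartheta(wy^{r\epsilon_i-i}\sA(z))$ as the function in the $i$-th row of the numerator. Then, for every insertion $\alpha$,
\[
\sum_{k\in\ZZ}w^k\,y^{\binom k2}q^{k(k-r)}\,\Zhat_k[\alpha\,\Gamma_C]
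=\Z\Big[\alpha\cdot\mathsf c\;e^{\ell(\log\sB)}\sum_\lambda p^{|\lambda|}\Delta^t_\lambda\Big].
\]
\end{thm}

\begin{rem}
Theorem \ref{thm:main} is the case $t=0$. By Vandermonde interpolation, the coefficients of $\Gamma_C$ span all polynomials in the classes $\ch_i(\cE)/[C]$ on any given moduli space. Theorem \ref{thm:general} therefore covers all descendents of classes in $H_{\leq3}(\Xhat)$, and in particular the twists by Donaldson line bundles studied in \cite{GKW}.

We do not treat the equivariant theory of framed sheaves, which \cite{KLT} also covers. There a Hecke modification changes the equivariant class of $\cF_o$, so the proof of Proposition \ref{prop:hecke} does not apply.
\end{rem}

\subsection*{Outline of the Article}
\begin{itemize}
\item \textit{Section \ref{sec:geometry}}: Following Nakajima--Yoshioka \cite{NY}, we view $\Mhat_{k,d}$ as a Grassmannian of quotients of $\cF_o$ of large rank. The Hecke correspondence then gives relations among the classes $\ch_i(\cF_o)$. Li--Liu--Shi \cite{LLS} use these same two inputs for tautological integrals in rank one. The relations are a form of Nekrasov's $qq$-character identities \cite{Nek}.
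\item \textit{Section \ref{sec:det}}: We establish the formal properties of the limits \eqref{eq:Delta}.
\item \textit{Section \ref{sec:proof}}: We write the sum over all Grassmannians as the Fredholm determinant of a linear difference problem. The relations let us solve this problem, and we compute the determinant from the solutions, in the spirit of \cite{SW}. Related ordered products of difference operators appear in \cite{GN}. Letting the rank of the quotients grow finishes the proof.
\end{itemize}

\subsection*{Basic Notation}
We fix an insertion $\alpha$ and write $\langle\beta\rangle=\Z[\alpha\beta]$.
\begin{itemize}
\item $\Lambda$ is the completion by degree of $\QQ(y)[p,Q,u_n,\nu_1,\nu_2,\dots]$, where $\deg\nu_i=i$ and the other variables have degree one. Replacing $\QQ(y)$ by $\QQ(y,w)$ gives $\Lambda_w$. We define $\langle\beta\rangle$ for $\beta$ in these rings by $\nu_i\mapsto\ch_i(\cF_o)$ and $Q\mapsto(q^2y)^r$. Each coefficient of $\langle\beta\rangle$ depends on only finitely many coefficients of $\beta$. We regard $\psi_n=r+\sum_i n^i\nu_i$ as an element of $\Lambda$.
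\item $\oint g$ is the coefficient of $h^{-1}$ in the Laurent expansion of $g(e^{-h})$ at $h=0$, and likewise in several variables.
\item $\gamma(z)=\exp\sum_nt_nz^n$, and $\Gamma$ is the multiplicative class with value $\gamma(e^{-h})/\gamma(e^{-h}/y)$ on a line bundle with first Chern class $h$.
\item $\pi$ is the projection along the surface, and $\relhom=R\pi_*R\mathcal Hom$. By Grothendieck--Riemann--Roch, $\Gamma_C=\Gamma(-\relhom(\cO_C,\cE))$.
\end{itemize}

\section{Grassmannians and Hecke correspondences}\label{sec:geometry}

The sheaf $\cF$ has a locally free resolution of length one. So if $\cG$ is $\cF_o$ or $\cF_o^\vee[1]$, then $\cG=[\cG_1\to\cG_0]$ for vector bundles $\cG_i$ on $M_d$. Let $\Gr_{M_d}(\cG,n)$ be the scheme of rank $n$ locally free quotients $V$ of the cokernel. It is the zero scheme of $\cG_1\to V$ in the Grassmann bundle of $\cG_0$. Applying flat pullback and then the refined Gysin map to $[M_d]^{\vir}$ gives a class $[\Gr]^{\vir}$. We put
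\begin{equation}\label{eq:tangent}
\Tvir_{\Gr}=\Tvir_{M_d}+\cG^\vee\otimes V-V^\vee\otimes V .
\end{equation}

\begin{lem}\label{lem:virtual}
Every perfect obstruction theory on $\Gr_{M_d}(\cG,n)$ whose virtual tangent bundle has $K$-theory class \eqref{eq:tangent} has virtual class $[\Gr]^{\vir}$.
\end{lem}
\begin{proof}
By Siebert's formula \cite{Si}, the virtual class on a projective scheme depends only on the scheme and the class of $\Tvir$. So it suffices to treat one such obstruction theory. The scheme $M_d$ has a quasi-smooth derived enhancement inducing its obstruction theory \cite{STV}, and $\cG$ extends to it. The derived Grassmannian of $\cG$ is quasi-smooth over this enhancement, with tangent class \eqref{eq:tangent}. Its base change to $M_d$ is the derived zero locus of $\cG_1\to V$ \cite{Ji}. By functoriality of virtual pullback \cite{Ma}, its virtual class is $[\Gr]^{\vir}$.
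\end{proof}

We use the following results. See also \cite[\S4]{Ko} for (i) and \cite[\S2]{Neg} for (ii).

\begin{thm}[{\cite[Prop.~3.37, Thm.~4.1 and \S4]{NY}}]\label{thm:NY}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Fix $k,d$, let $m\gg0$ and put $n=k+rm$. Then $\Mhat_{k,d}\cong\Gr_{M_{d-n(r-n)}}(\cF_o,n)$, and the isomorphism is given by
\[
0\to\cE(-mC)\to\sigma^*\cF\to V\boxtimes\cO_C\to0 .
\]
\item The sequence $0\to\cF'\to\cF\to V\boxtimes\cO_o\to0$ gives an isomorphism
\[
\Gr_{M_d}(\cF_o,1)\cong\Gr_{M_{d+2r}}\big((\cF'_o)^{\vee}[1],1\big).
\]
The tautological quotient on the right is $V^\vee$.
\end{enumerate}
\end{thm}

Define
\[
Y(z)=\theta(z)^r\exp\sum_{i>0}\nu_i(z\partial_z)^i\log\theta(z),\qquad A(z)=\frac{Y(yz)}{Y(z)} .
\]
Thus $A(z)=\prod_\rho f(e^\rho z)$, where $\rho$ runs over the virtual Chern roots of $\cF_o$. The coefficient of each monomial in $p,\nu_i$ in $Y(z)^{\pm1}$ lies in $\QQ[z^{\pm1},(1-z)^{-1}]$. We expand such series in $z$ one coefficient at a time. The expansion of $\theta(z)$ at $0$ is $\exp\big(-\sum_{n\neq0}z^n/(n(1-p^n))\big)$, and $\theta(z)=-z\theta(1/z)$. Hence
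\begin{equation}\label{eq:expansions}
A(z)\text{ has expansion }\sA(z)\text{ at }0\text{ and expansion }y^r\sA(pz)\text{ at }\infty .
\end{equation}

Let $h_1,\dots,h_n$ be the Chern roots of $V$ and put $z_i=e^{-h_i}$. By the Gysin formula for Grassmann bundles \cite{DP}, a symmetric series $\phi$ in the $h_i$, capped with $[\Gr]^{\vir}$, pushes forward to
\[
\frac1{n!}[h_1^{-1}\cdots h_n^{-1}]\;\phi\;\frac{\prod_{i\neq j}(h_i-h_j)}{\prod_i\prod_\rho(h_i-\rho)}\cap[M_d]^{\vir}.
\]
Here $\rho$ runs over the virtual Chern roots of $\cG$. Put $\Theta_0=\Theta(\cO)=\theta(y)/(p)_\infty^2$. It follows that $\phi\,\Theta(\cG^\vee\otimes V-V^\vee\otimes V)$ pushes forward to the class
\begin{equation}\label{eq:push}
\frac1{n!\,\Theta_0^n}\oint\phi\;\prod_i\prod_\rho f(e^\rho z_i)\prod_{i\neq j}f(z_i/z_j)^{-1}.
\end{equation}
For $\cG=\cF_o$ and $\phi=\Gamma(V)$, this is the element
\[
G_n=\frac1{n!\,\Theta_0^n}\oint\prod_i\widetilde A(z_i)\prod_{i\neq j}f(z_i/z_j)^{-1}\in\Lambda,
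\qquad \widetilde A(z)=A(z)\frac{\gamma(z)}{\gamma(z/y)} .
\]

Let $d_0$ be the least $d$ with $M_d\neq\emptyset$. It exists by the Bogomolov inequality.

\begin{prop}\label{prop:limit}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item With $n=k+rm$, each coefficient in $q$ of $q^{n(r-n)}\langle\Gamma(\cF_o)^{-m}G_n\rangle$ equals that of $\Zhat_k[\alpha\Gamma_C]$ for $m\gg0$.
\item For all $n\geq0$ and $\beta\in\Lambda_w$, we have $q^{n(r-n)}\langle\beta G_n\rangle=O(q^{d_0})$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) In $K$-theory we have
\[
\relhom(\sigma^*\cF,\cO_C)=\cF_o^\vee,\quad
\relhom(\cO_C(j),\sigma^*\cF)=j\cF_o,\quad
\relhom(\cO_C(j),\cO_C)=1.
\]
The sequence in Theorem \ref{thm:NY}(i) now shows that the virtual tangent class $\chi(\cO_X)-\relhom(\cE,\cE)$ equals \eqref{eq:tangent}. It also shows that $-\relhom(\cO_C,\cE)=V-m\cF_o$. The sheaves $\cE$ and $\cF$ agree over $X\setminus o$, so they define the same class $\alpha$. Apply Lemma \ref{lem:virtual} and \eqref{eq:push}.

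(ii) By \eqref{eq:push}, the space $M_d$ contributes to $\langle\beta G_n\rangle$ only if some $F\in M_d$ needs at least $n$ generators at $o$. Let $l$ be the length of $F^{\vee\vee}/F$ at $o$. Since $F^{\vee\vee}$ is stable, $d\geq d_0+2rl$.

Degenerate the completed stalk of $F$, inside the punctual Quot scheme of a free module of rank $r$, to a torus fixed point. The result is a sum of $r$ monomial ideals, with $n_1,\dots,n_r$ minimal generators. By semicontinuity $n'=\sum n_j\geq\max(n,r)$. A monomial ideal with $n_j$ minimal generators has colength at least $\binom{n_j}2$. Therefore
\[
2rl\geq r\sum_j n_j(n_j-1)\geq n'(n'-r)\geq n(n-r).\qedhere
\]
\end{proof}

\begin{prop}[Hecke Relations]\label{prop:hecke}
The map $\langle-\rangle$ vanishes on the closed ideal $I\subset\Lambda$ generated by the elements
\[
\oint(1-z)^j\big(A(z/y)+Q\,A(z)\big),\qquad j\geq0 .
\]
\end{prop}
\begin{proof}
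We use Theorem \ref{thm:NY}(ii). The derived fibre of $\cO_o$ at $o$ has class zero, so $\cF'_o=\cF_o$ in $K$-theory. Hence $\alpha$ and any $\beta\in\Lambda$ have the same pullbacks from $M_d$ and from $M_{d+2r}$. The exact sequence also gives
\[
\Tvir_{M_{d+2r}}=\Tvir_{M_d}+\cF_o^\vee\otimes V+\cF_o\otimes V^\vee .
\]
So the two classes \eqref{eq:tangent} agree. Each is realised by an obstruction theory, as in the proof of Lemma \ref{lem:virtual}. By that lemma the two virtual classes agree.

Integrate $\Theta(\Tvir_{\Gr})\alpha\beta(1-z)^j$, where $z=e^{-c_1(V)}$, using \eqref{eq:push} for each projection. For the second projection the Chern root of the quotient is $-h$, which changes the sign of the residue. Since $f(1/z)=y/f(z/y)$, the product over $\rho$ becomes $y^{-r}A(z/y)$. We obtain
\[
\int_{[M_d]^{\vir}}\!\Theta(\Tvir)\alpha\beta\oint(1-z)^jA(z)
=-y^{-r}\!\int_{[M_{d+2r}]^{\vir}}\!\Theta(\Tvir)\alpha\beta\oint(1-z)^jA(z/y).
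\]
This also holds when one of the spaces is empty. Multiply by $y^rq^{d+2r}$ and sum over $d$.
\end{proof}

\section{Relative determinants}\label{sec:det}

Let $\mathcal R$ be $\Lambda[[w]]$ or $\Lambda_w$. A \emph{symbol} is a series $g$ in $z^{\pm1}$ over $\mathcal R$ with $[z^{-l}]g\in p^l\mathcal R$ for all $l>0$. The symbols form the complete local ring $\mathcal R[[z,z']]/(zz'-p)$. For a sequence $\bg=(g_i)_{i\in\ZZ}$ of invertible symbols, put
\[
T(\bg)_{ij}=[z^{j-i}]g_i,\qquad D_a^b(\bg)=\det\big(T(\bg)_{ij}\big)_{a\leq i,j\leq b}.
\]
The matrix is triangular modulo $p$, so $D_a^b(\bg)$ is a unit. A single symbol stands for a constant sequence, so that $T(g\bg)=T(\bg)T(g)$.

Below, $\eta=\sum\eta_lz^l$ and $\eta'$ denote symbols in the maximal ideal. We need the formal strong Szeg\H{o} theorem, which follows from Gessel's identity \cite{Ge} and the Cauchy identity:
\begin{equation}\label{eq:szego}
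D_a^b(e^\eta)\equiv\exp\Big((b-a+1)\eta_0+\sum_{l>0}l\,\eta_l\eta_{-l}\Big)\pmod{p^{b-a+2}}.
\end{equation}

\begin{lem}\label{lem:local}
Work modulo $p^s$, and let $b-a\geq2s$ and $g=e^\eta$. Call the first $s$ and the last $s$ of the symbols $g_a,\dots,g_b$ the left and the right end.
\begin{enumerate}[label=(\roman*)]
\item The quotient $D_a^b(\bg)/D_{a+1}^b(\bg)$ depends only on the left end, and $D_a^b(\bg)/D_a^{b-1}(\bg)$ only on the right end.
\item We have $D_a^b(g\bg)=D_a^b(\bg)\,D_a^b(g)\,\sL(g;\bg)\,\sR(g;\bg)$, where $\sL$ depends only on $g$ and the left end, and $\sR$ only on $g$ and the right end. Moreover $\sL=1$ if $g$ has no positive powers of $z$, or if the left end has no negative powers. The same holds for $\sR$ with positive and negative exchanged.
\item If $\eta'$ has only negative powers, then $\sL(g;e^{\eta'}\bg)=\sL(g;\bg)\exp\sum_{l>0}l\eta_l\eta'_{-l}$. If $\eta'$ has only positive powers, then $\sR(g;e^{\eta'}\bg)=\sR(g;\bg)\exp\sum_{l>0}l\eta_{-l}\eta'_l$.
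\end{enumerate}
\end{lem}
\begin{proof}
Write $T=T(\bg)$, $T'=T(g)$ and $J=[a,b]$. Regard a product of matrix entries with indices $(i_0,i_1),(i_1,i_2),\dots$ as a walk in $\ZZ$. A step down by $l$ is divisible by $p^l$. So a closed walk vanishes modulo $p^s$ if it visits two points at distance at least $s$. The off-diagonal part of $T_{JJ}$ is nilpotent modulo $p$. The geometric series therefore expresses the entries of $T_{JJ}^{-1}$ as convergent sums over walks in $J$, weighted by inverses of the diagonal entries visited. The same applies to $T'$.

(i) The two quotients are the inverses of the entries $(a,a)$ and $(b,b)$ of $T_{JJ}^{-1}$. These entries are sums over closed walks through $a$ and through $b$.

(ii) We have $(TT')_{JJ}=T_{JJ}T'_{JJ}+T_{JJ^c}T'_{J^cJ}$. Hence
\[
D_a^b(g\bg)=D_a^b(\bg)D_a^b(g)\det(1+\Omega),\qquad
\Omega=T_{JJ}^{-1}T_{JJ^c}T'_{J^cJ}(T'_{JJ})^{-1},
\]
and $\Omega\equiv0\pmod p$. The series $\log\det(1+\Omega)=\sum_l(-1)^{l-1}\operatorname{tr}(\Omega^l)/l$ is a sum over closed walks that leave $J$. No nonzero term leaves on both sides. Define $\log\sL$ and $\log\sR$ as the contributions of the two sides. A walk leaves on the left through a negative power in some $g_i$ and returns through a positive power in $g$. On the right the signs are reversed. This proves (ii).

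(iii) Put $g'=e^{\eta'}$, with $\eta'$ having only negative powers. Then $D_a^b(g')=1$ and $\sL(g';-)=1$. Compute $D_a^b(gg'\bg)$ by (ii) in both orders. This shows that $\sL(g;g'\bg)/\sL(g;\bg)$ equals a function of the right end. The two ends can be chosen independently, so this quotient does not depend on $\bg$. For $\bg=1$ it is $D_a^b(gg')/D_a^b(g)$, by (ii), and \eqref{eq:szego} evaluates it. The proof for $\sR$ is the same.
\end{proof}

Let $\varphi(x,z)$ be a series such that $\varphi(wy^j,z)$ is an invertible symbol for every $j\in\ZZ$. For a partition $\lambda$, define two sequences by
\[
g_i^\lambda=\gamma_{\epsilon_i}(z)\,\varphi(wy^{r\epsilon_i-i},z),\qquad g_i^\circ=\varphi(wy^{-i},z).
\]

\begin{prop}\label{prop:relative}
Modulo $p^s$, the quotient $D_a^{b+r}(\bg^\lambda)/D_a^b(\bg^\circ)$ is independent of $a$ and $b$ for $-a,b\geq|\lambda|+2s$. Its limit $\Delta_\lambda[\varphi]$ satisfies
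\[
\Delta_\lambda[e^\eta\varphi]=e^{\ell(\eta)}\Delta_\lambda[\varphi].
\]
\end{prop}
\begin{proof}
On the left end $g_i^\lambda=\gamma_0g_i^\circ$, and on the right end $g_i^\lambda=\gamma_1g^\circ_{i-r}$. By Lemma \ref{lem:local}(i), replacing $a$ by $a-1$ multiplies the numerator by $D_{a-1}^b(\gamma_0\bg^\circ)/D_a^b(\gamma_0\bg^\circ)$. By Lemma \ref{lem:local}(ii) this equals $D_{a-1}^b(\bg^\circ)/D_a^b(\bg^\circ)$, since $D(\gamma_0)=\sL(\gamma_0;-)=1$ and the factors $\sR$ cancel. Increasing $b$ is handled in the same way.

Multiplying $\varphi$ by $g=e^\eta$ multiplies the quotient by
\[
\frac{D_a^{b+r}(g)}{D_a^b(g)}\cdot\frac{\sL(g;\gamma_0\bg^\circ)}{\sL(g;\bg^\circ)}\cdot\frac{\sR(g;\gamma_1\bg^\circ)}{\sR(g;\bg^\circ)} .
\]
By \eqref{eq:szego} and Lemma \ref{lem:local}(iii), this is $e^{\ell(\eta)}$.
\end{proof}

We write $\Psi[\varphi]=\sum_\lambda p^{|\lambda|}\Delta_\lambda[\varphi]$. Note that $\Delta^t_\lambda=\Delta_\lambda[\vartheta(x\sA)]$. From the definitions,
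\begin{equation}\label{eq:ellA}
e^{\ell(\log\sA)}=\exp\sum_nt_n(1-y^{-n})\psi_{-n}=\Gamma(\cF_o).
\end{equation}

\section{Proof of the blowup formula for the elliptic genus}\label{sec:proof}

We first sum the contributions of the Grassmannians of all ranks. Put
\[
\tau(w)=\sum_{n\geq0}w^ny^{\binom n2}G_n,\qquad
\vartheta_+(x,z)=\sum_{k\geq0}Q^{\binom k2}x^k\sum_{0\leq j_1\leq\dots\leq j_k}\ \prod_{i=1}^kQ^{j_i}\sA(y^{j_i}z).
\]

\begin{prop}\label{prop:tau}
In $(\Lambda/I)[[w]]$ we have $\tau(w)=\mathsf c\,\Psi[\vartheta_+]$.
\end{prop}

It suffices to prove this in the Artinian rings $R=\big(\Lambda/(I+\Lambda_{\geq s})\big)[w]/(w^s)$, where $\Lambda_{\geq s}$ is the ideal of series with no terms of degree less than $s$. Fix $s$, introduce a variable $\xi$, and put
\[
R_\xi=R\otimes_{\QQ(y)}\QQ(y,\xi),\qquad \cK_0=R_\xi[z^{\pm1}],\qquad \cK=\cK_0[(1-z)^{-1}].
\]
Over $R$, the function $A(z)$ is rational, with poles only at $0$, $\infty$, $1$ and $1/y$, and $\gamma$ is a unit of $\cK_0$. By the definition of $I$, and because $A(z)A(z/y)=Y(yz)/Y(z/y)$,
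\begin{equation}\label{eq:regular}
A(z/y)+QA(z)\quad\text{and}\quad A(z)A(z/y)\quad\text{are regular at }z=1 .
\end{equation}

\begin{lem}\label{lem:solutions}
For each $i\in\ZZ$ there is $\phi_i\in\cK$, independent of $\xi$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $\phi_i(z)-w\widetilde A(z)\phi_i(z/y)$ is regular at $z=1$;
\item $\phi_i\equiv z^i\gamma(z)\pmod w$;
\item the expansions of $\phi_i$ at $0$ and $\infty$ are $z^ig_{i,0}(z)$ and $z^ig_{i,1}(pz)$, where $g_{i,\epsilon}$ is the symbol $\gamma(z/p^\epsilon)\,\vartheta_+(wy^{r\epsilon-i},z)$.
\end{enumerate}
In (iii), the substitution $z\mapsto pz$ is made over $\Lambda[[w]]$, before reducing to $R$.
\end{lem}
\begin{proof}
For $x\in R$, let $W(x)$ be the set of $\phi\in\cK$ such that $\phi(z)-xA(z)\phi(z/y)$ is regular at $1$. We claim that
\[
(\mathsf M_x\phi)(z)=\phi(yz)+xA(z)\phi(z)
\]
defines a map $W(xQ)\to W(x)$. Let $\phi\in W(xQ)$. The functions $\phi(y^{\pm1}z)$ are regular at $1$. By \eqref{eq:regular}, the function $(\mathsf M_x\phi)(z/y)$ has the same polar part at $1$ as $\phi(z)-xQA(z)\phi(z/y)$, namely zero. So $\mathsf M_x\phi$ has no pole at $1/y$ and lies in $\cK$. Moreover
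\[
(\mathsf M_x\phi)(z)-xA(z)(\mathsf M_x\phi)(z/y)=\phi(yz)-x^2A(z)A(z/y)\phi(z/y)
\]
is regular at $1$, again by \eqref{eq:regular}. This proves the claim.

Since $Q^s=0$, we have $z^i\in W(wQ^s)$. Put
\[
\phi_i=\gamma(z)\,y^{-is}\,\mathsf M_w\mathsf M_{wQ}\cdots\mathsf M_{wQ^{s-1}}z^i .
\]
Then (i) and (ii) hold. Expand the product of operators. Choosing the second summand in the factors $\mathsf M_{wQ^{n_1}},\dots,\mathsf M_{wQ^{n_k}}$, with $n_1<\dots<n_k$, contributes
\[
z^i\gamma(z)(wy^{-i})^k\prod_{l=1}^kQ^{n_l}A(y^{n_l-l+1}z).
\]
Setting $j_l=n_l-l+1$ and using \eqref{eq:expansions} gives (iii).
\end{proof}

For $\phi\in\cK$, let $\phi^0_j$ and $\phi^\infty_j$ be the coefficients of $z^j$ in its expansions at $0$ and $\infty$. Put $\kappa_j=\xi/(\xi-p^j)$, expanded as a power series in $p$. In $R_\xi$ we have $\kappa_j=1$ for $j\gg0$ and $\kappa_j=0$ for $j\ll0$. So
\[
\Pi\phi=\sum_j\big((1-\kappa_j)\phi_j^0+\kappa_j\phi_j^\infty\big)z^j
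\]
is a finite sum, and $\Pi$ is a projection from $\cK$ onto $\cK_0$. Define a matrix $\sH$ by $\Pi\phi_i=\sum_j\sH_{ij}z^j$.

\begin{lem}\label{lem:fredholm}
For every sufficiently large interval $J$, there is a unit $v_J\in R$ such that
\[
\theta(\xi)\det\sH_{JJ}=v_J\sum_{n\geq0}w^ny^{\binom n2}\theta(\xi y^n)\,G_n .
\]
In particular, $v_J$ does not depend on $\xi$.
\end{lem}
\begin{proof}
\emph{Reduction to a finite determinant.} Let $\Pi_0$ be the projection obtained by replacing $\kappa_j$ by $1$ for $j\geq0$ and by $0$ for $j<0$. Let $\sH^0$ be the corresponding matrix. Neither involves $\xi$. Write $\pp$ for the polar part at $z=1$. Define $\iota,\iota_0:\cK/\cK_0\to\cK$ by $\iota\circ\pp=1-\Pi$ and $\iota_0\circ\pp=1-\Pi_0$. The operator
\[
\Xi\phi=\pp\big(\widetilde A(z)\phi(z/y)\big)
\]
maps $\cK$ into the finite free module $\mathcal P$ of polar parts of order at most that of $\widetilde A$.

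By Lemma \ref{lem:solutions}(i), we have $\pp\phi_i=w\Xi\phi_i=w\Xi(\Pi_0\phi_i+\iota_0\pp\phi_i)$. Solving for $\pp\phi_i$ gives $\Pi\phi_i=U\Pi_0\phi_i$, where
\[
U=1+(\iota_0-\iota)(1-w\Xi\iota_0)^{-1}w\Xi:\cK_0\to\cK_0 .
\]
The image of $U-1$ lies in the span of the $z^j$ with $j$ in some finite interval $J_0$. So $\sH-\sH^0$ is supported in the columns $J_0$. For $J\supset J_0$, it follows that $\det\sH_{JJ}/\det\sH^0_{JJ}$ is the determinant of the $J_0\times J_0$ block of $(\sH^0_{JJ})^{-1}\sH_{JJ}$.

Each row of $1-\sH^0$ has finitely many nonzero entries. By Lemma \ref{lem:solutions}(ii), these lie in the nilpotent ideal $(p,w)$. The geometric series shows that, for large $J$, the rows indexed by $J_0$ of $(\sH^0_{JJ})^{-1}$ and of $(\sH^0)^{-1}$ coincide. The block in question is then that of $U$. Using $\det(1+XX')=\det(1+X'X)$, we get
\begin{equation}\label{eq:finite}
\frac{\det\sH_{JJ}}{\det\sH^0_{JJ}}=\frac{\det_{\mathcal P}(1-w\Xi\iota)}{\det_{\mathcal P}(1-w\Xi\iota_0)} .
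\end{equation}
Both denominators are units of $R$.

\emph{Evaluation.} Put $K_\xi(z)=(p)_\infty^2\,\theta(\xi z)/(\theta(\xi)\theta(z))$. We use Kronecker's expansion \cite{We} at $z=0$ and Frobenius' determinant formula \cite{Fr}:
\begin{gather*}
K_\xi(z)=\sum_{j\in\ZZ}\frac{z^j}{1-\xi p^j},\\
\det\big(K_\xi(yz_i/z_j)\big)_{i,j=1}^n=\frac{y^{\binom n2}}{\Theta_0^n}\,\frac{\theta(\xi y^n)}{\theta(\xi)}\prod_{i\neq j}f(z_i/z_j)^{-1}.
\end{gather*}
The function $K=K_{1/\xi}$ has coefficients $\kappa_j$ at $0$. It therefore differs from $1/(1-z)$ by an element of $\cK_0$, and has coefficients $\kappa_j-1$ at $\infty$. Hence $\Pi K=0$.

For $\phi\in\cK$, the function $\oint_{z'}K(z/z')\phi(z')$ has the same polar part as $\phi$. It is a linear combination of the $(z\partial_z)^jK$, and $\Pi$ commutes with $z\partial_z$, so $\Pi$ kills it. It thus equals $\iota(\pp\phi)$. So $\Xi\iota$ is the finite rank operator with kernel
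\[
\widetilde A(z)K\big(z/(yz')\big)=-\widetilde A(z)K_\xi(yz'/z).
\]
The Fredholm expansion gives
\[
\det{}_{\mathcal P}(1-w\Xi\iota)=\sum_n\frac{w^n}{n!}\oint\prod_i\widetilde A(z_i)\det\big(K_\xi(yz_j/z_i)\big)
=\sum_nw^ny^{\binom n2}\frac{\theta(\xi y^n)}{\theta(\xi)}G_n .
\]
Together with \eqref{eq:finite}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
We compute $\det\sH_{JJ}$ in a second way, for $J=[a,b+r]$ with $-a,b\gg0$. By Lemma \ref{lem:solutions}(iii),
\[
\sH_{ij}=\frac{p^{j-i}}{p^j-\xi}\,[z^{j-i}]\big(p^ig_{i,0}-\xi g_{i,1}\big).
\]
The right side lifts $\sH_{ij}$ to a power series ring, in which $p$ is not a zero divisor. We compute there and then reduce. The factors $p^{j-i}$ do not affect the determinant. Expanding linearly in each row gives
\[
\det\sH_{JJ}\prod_{i=a}^0(1-\xi p^{-i})\prod_{i=1}^{b+r}\Big(1-\frac{p^i}\xi\Big)
=\sum_{S\subset J}\ \prod_{\substack{i\in S\\ i\leq0}}(-\xi p^{-i})\prod_{\substack{i\in J\setminus S\\ i>0}}\Big(-\frac{p^i}\xi\Big)\,D_a^{b+r}(\bg^S),
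\]
where $g_i^S=g_{i,1}$ for $i\in S$ and $g_i^S=g_{i,0}$ otherwise. In $R_\xi$ the product on the left is $\theta(\xi)$. Only sets $S$ which agree with $\ZZ_{>0}$ outside $[-s,s]$ contribute on the right.

Extend $S$ by all integers greater than $b+r$. Then $S=\{j-\lambda_j-c: j\geq1\}$ for a unique partition $\lambda$ and integer $c$, and its coefficient is $(-\xi)^cp^{\binom c2+|\lambda|}$. Put $\gamma_*=\gamma/\gamma_0$, so that $\gamma(z/p^\epsilon)=\gamma_*\gamma_\epsilon$ for $\epsilon=0,1$. Take $\varphi=\vartheta_+$ in Section \ref{sec:det}. After shifting the index by $c$, the sequences $\bg^S$ and $\gamma_*\bg^\circ$ become $\gamma_*\bg^\lambda$ and $\gamma_*\bg^\circ$ with $w$ replaced by $wy^c$. Write $\Psi(w)=\Psi[\vartheta_+]$. Proposition \ref{prop:relative} yields
\begin{equation}\label{eq:maya}
\theta(\xi)\det\sH_{JJ}=D_a^b(\gamma_*\bg^\circ)\,e^{\ell(\log\gamma_*)}\sum_{c\in\ZZ}(-\xi)^cp^{\binom c2}\Psi(wy^c).
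\end{equation}

The Jacobi triple product reads $(p)_\infty\theta(\xi)=\sum_c(-\xi)^cp^{\binom c2}$. By Lemma \ref{lem:fredholm} and \eqref{eq:maya}, there is therefore a unit $v(w)\in R$ with
\[
\sum_c(-\xi)^cp^{\binom c2}\tau(wy^c)=v(w)\sum_c(-\xi)^cp^{\binom c2}\Psi(wy^c).
\]
The coefficients of $\xi^0$ and $\xi^1$ give $\tau(w)=v(w)\Psi(w)$ and $\tau(wy)=v(w)\Psi(wy)$. As $\tau(0)=1$, all of these are units, so $v(wy)=v(w)$. Since $y^n-1$ is invertible for $n>0$, the element $v$ is constant in $w$. Hence $v=1/\Psi(0)$.

Finally put $w=0$ in \eqref{eq:maya}. Then $\sH=T(\gamma)$ and $\bg^\circ=1$, so
\[
\frac1{\Psi(0)}=(p)_\infty\,\frac{D_a^b(\gamma_*)\,e^{\ell(\log\gamma_*)}}{D_a^{b+r}(\gamma)} .
\]
Here $\log\gamma_*=\sum_{n>0}(t_nz^n+p^nt_{-n}z^{-n})$. By \eqref{eq:szego}, the right side is
\[
(p)_\infty\exp\sum_{n>0}n\,t_nt_{-n}\big(p^n+2(1-p^n)-1\big)=\mathsf c.\qedhere
\]
\end{proof}

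\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:main}]
Let $\sB_k$ be the complete symmetric function of degree $k$ in the quantities $Q^j\sA(y^jz)/\sA(z)$, $j\geq0$. The first of these is $1$, so $\sB_k\equiv\sB\pmod{Q^{k+1}}$. We have $\vartheta_+=\sum_{k\geq0}Q^{\binom k2}(x\sA)^k\sB_k$. For $m\geq0$ this gives
\begin{equation}\label{eq:shift}
\vartheta_+(xQ^{-m},z)=x^mQ^{-\binom{m+1}2}\sA^m\vartheta_m,\qquad
\vartheta_m=\sum_{k\geq-m}Q^{\binom k2}(x\sA)^k\sB_{k+m}.
\end{equation}
The $\vartheta_m(wy^j,z)$ are invertible symbols over $\Lambda_w$, and $\vartheta_m\equiv\sB\,\vartheta(x\sA)\pmod{Q^{m+1}}$.

Work modulo $p^s$ and put $N=3s$. By Proposition \ref{prop:relative}, for every $\varphi$ we have $\Psi[\varphi]=\mathcal N[\varphi]/\mathcal D[\varphi]$, where
\[
\mathcal N[\varphi]=\sum_{|\lambda|<s}p^{|\lambda|}D_{-N}^{N+r}(\bg^\lambda),\qquad \mathcal D[\varphi]=D_{-N}^N(\bg^\circ).
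\]
By Propositions \ref{prop:hecke} and \ref{prop:tau}, for all $\beta\in\Lambda$ we have an identity of power series in $w$:
\[
\sum_nw^ny^{\binom n2}\big\langle\beta\,G_n\,\mathcal D[\vartheta_+]\big\rangle=\mathsf c\,\big\langle\beta\,\mathcal N[\vartheta_+]\big\rangle .
\]
Replace $w$ by $wQ^{-m}$ and extract the scalars in \eqref{eq:shift} from each row. For every $\lambda$, exactly $N+r$ rows have $\epsilon_i=1$. So the scalar extracted from $\mathcal N$ is $w^{rm}y^{m\binom r2}Q^{-r\binom{m+1}2}$ times the one extracted from $\mathcal D$. For $n=k+rm$, the relation $Q=(q^2y)^r$ gives
\[
y^{\binom n2-m\binom r2}Q^{r\binom{m+1}2-mn}=y^{\binom k2}q^{k(k-r)}q^{n(r-n)} .
\]
Therefore
\begin{equation}\label{eq:finite-m}
\sum_{k\geq-rm}w^ky^{\binom k2}q^{k(k-r)}\,q^{n(r-n)}\big\langle\beta\,G_n\,\mathcal D[\sA^m\vartheta_m]\big\rangle
=\mathsf c\,\big\langle\beta\,\mathcal N[\sA^m\vartheta_m]\big\rangle .
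\end{equation}

By Proposition \ref{prop:limit}(ii), the $k$-th term is $O(q^{d_0+k(k-r)})$, uniformly in $m$ and $\beta$. Modulo any power of $Q$, the determinants are Laurent polynomials in $w$. Hence each coefficient of $q$ in \eqref{eq:finite-m} involves only finitely many $k$ and finitely many powers of $w$. The identity thus holds with coefficients in $\QQ(y,w)$. By linearity and continuity, it holds for all $\beta\in\Lambda_w$.

Take $\beta=\Gamma(\cF_o)^{-m}/\mathcal D[\sA^m\vartheta_m]$. By Proposition \ref{prop:relative} and \eqref{eq:ellA}, we get
\[
\sum_{k\geq-rm}w^ky^{\binom k2}q^{k(k-r)}\,q^{n(r-n)}\big\langle\Gamma(\cF_o)^{-m}G_n\big\rangle=\mathsf c\,\big\langle\Psi[\vartheta_m]\big\rangle .
\]
Let $m\to\infty$. By Proposition \ref{prop:limit} and the uniform bound, the left side tends to the left side of Theorem \ref{thm:general}. On the right, $\Psi[\vartheta_m]$ tends to
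\[
\Psi[\sB\,\vartheta(x\sA)]=e^{\ell(\log\sB)}\sum_\lambda p^{|\lambda|}\Delta^t_\lambda .
\]
As $s$ was arbitrary, Theorem \ref{thm:general} follows. Setting $t=0$ gives Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modular}]
Regard the $a_n$ as independent variables. The series $\Y$ is unchanged by rescaling $z$, so only monomials $a_{n_1}\cdots a_{n_\mu}$ with $\sum n_j=0$ occur. Each $a_{-n}$ with $n>0$ comes with a factor $p^n$. This proves polynomiality.

Since $t=0$, we have $\ell(\log\sA)=0$. By Proposition \ref{prop:relative} we may replace $\vartheta(x\sA)$ in \eqref{eq:Delta} by
\[
\sA^{-1/2}\vartheta(x\sA)=\vartheta(x)\exp\sum_{i>0}E_i(x)\frac{(\log\sA)^i}{i!}.
\]
This shows that $(Q)_\infty^{-r}\Delta_\lambda$ has the asserted form. Next,
\[
\log\sB=\sum_{n,l>0}\frac{Q^{nl}}l\exp\big(l\log\sA(y^nz)-l\log\sA(z)\big).
\]
The part of $[z^0]\log\sB$ of degree zero in the $a_n$ is $-\log(Q)_\infty$, and the part of degree one vanishes. In degree $\mu\geq2$, the coefficients are rational multiples of sums
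\[
\sum_{n,l>0}l^{\mu-1}Q^{nl}\,F(y^n),\qquad F(x)=\prod_{j=1}^\mu(x^{n_j}-1),\quad\sum_j n_j=0 .
\]
Since $F(1/x)=(-1)^\mu F(x)$ and $F(1)=0$, such a sum is a linear combination of the $J_\mu(y^j)$. In particular,
\[
[z^0]\log\sB\equiv-\log(Q)_\infty+\tfrac12\,p\,a_1a_{-1}\big(J_2(y)-J_2(1)\big)\pmod{p^2}.
\]

Modulo $p^2$, a determinant whose rows have arguments $x_a,\dots,x_b$ equals
\[
\prod_{i=a}^b\vartheta(x_i)\cdot\Big(1+p\,a_1a_{-1}\Big(\sum_{i=a}^b\big(E_2(x_i)+E_1(x_i)^2\big)-\sum_{i=a}^{b-1}E_1(x_i)E_1(x_{i+1})\Big)\Big).
\]
For $\lambda=\emptyset$, the arguments in the numerator are those of the denominator with $wy^{r-1},\dots,wy,w$ inserted after $w$. For $\lambda=(1)$, the adjacent arguments $w,wy^{r-1}$ are replaced by $wy^r,w/y$. Together with $(p)_\infty\equiv1-p$, this gives the stated formula.
\end{proof}

\begin{ex}\label{ex:nonscalar}
Let $r=2$. By Corollary \ref{cor:modular}, modulo $(Q,p^2)$ the series $\Y$ is a polynomial in $w$, whose linear coefficient is
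\[
(1+y)\big(1+p\,(2-y-y^{-1})(\psi_1\psi_{-1}-1)\big).
\]
Hence, if $\Zhat_1[1]/\Z[1]$ were independent of $(X,H,L_X)$ modulo $p^2$, then so would be
\[
\frac1{\chi^{\vir}_{-y}(M_{d_0})}\int_{[M_{d_0}]^{\vir}}\Theta(\Tvir)|_{p=0}\;(\psi_1\psi_{-1}-4),
\]
whenever the denominator is nonzero. For $X=\PP^2$ and $L_X=\cO(1)$, the space $M_{d_0}$ is a point and this expression vanishes.

Now let $X=\PP^1\times\Sigma$, with $\Sigma$ of genus two. Let $L_X$ be the pullback of a degree one line bundle on $\Sigma$, and let $H$ have bidegree $(1,1)$. The least possible $c_2$ is $0$. Stable sheaves with $c_2=0$ have discriminant zero, so they are projectively flat and hence pulled back from $\Sigma$. Thus $M_{d_0}$ is the smooth threefold of stable bundles on $\Sigma$ with fixed odd determinant, and it has the expected dimension. On it $\psi_1\psi_{-1}-4=-4c_2(\cF_o)$, and this class has intersection number $-8$ with $c_1(M_{d_0})$ \cite{Th}. The integral above is therefore $-4(1-y)^2(1+y)\neq0$. So the elliptic genus has no universal scalar blowup factor.
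\end{ex}

\end{document}
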